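\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[The first Dirichlet eigenvalue and the width]{The first Dirichlet eigenvalue and the width: the sharp powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete non-compact manifold with non-negative Ricci curvature, the first Dirichlet eigenvalue of a geodesic ball of radius $R$ exceeds $\pi^2/(16R^2)$. We prove that the gap controls the square of the width, with no assumption on the boundary. The same holds for every bounded open set, with its diameter in place of $2R$. For balls with smooth mean convex boundary, the gap above $\pi^2/(4R^2)$ controls the first power of the width. Both powers are sharp in every dimension.
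\\[3mm]
Mathematics Subject Classification: 53C21, 58C40, 58J35.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the splitting theorem of Cheeger-Gromoll \cite{CG} and its stable version due to Cheeger-Colding \cite{CC}, a manifold with $Rc\geq 0$ looks like a cylinder near the middle of a long minimizing geodesic. The sharp eigenvalue bounds under $Rc\geq 0$ are modelled on an interval. So, near equality, one expects the cross-section of the cylinder to be small. In this paper we find its optimal order of smallness for the first Dirichlet eigenvalue $\lambda_1$.

All manifolds are connected and have dimension $n\geq 2$. The width of $\Omega\subseteq M^n$ is
\[
\W(\Omega)= \inf_{\varphi\in \mathrm{Lip}(\Omega)}\ \sup_{t\in\mathbb{R}}\ \diam\varphi^{-1}(t),
\]
where diameters are measured with the distance of $M$.

For the first non-zero Neumann eigenvalue of a planar convex domain, Hang and Wang \cite{HW} conjectured that the gap above the Payne-Weinberger bound controls the square of the width. This was proved by Wang-Xu \cite{WX} and, in all dimensions, by Amato-Bucur-Fragal\`a \cite{ABF}.

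For the Dirichlet problem, Li-Yau \cite{LY80} and Kasue \cite{Kasue} showed that $\lambda_1\geq \pi^2/(4\,\mathrm{IR}^2)$ on a compact manifold with $Rc\geq0$, mean convex boundary and inscribed radius $\mathrm{IR}$. On a complete non-compact manifold with $Rc\geq 0$, Wang, Xu and Zhou \cite{WXZ} proved the sharp bounds
\[
\lambda_1(\Omega)\diam(\Omega)^2\geq \frac{\pi^2}{4},\qquad \lambda_1(B_p(R))R^2>\frac{\pi^2}{16}.
\]
They asked whether near equality forces the ball to have small width and to be Gromov-Hausdorff close to $[0,2R]$. The closest earlier result is due to Xu \cite[Theorem 1.2]{Xu}: for balls with $Rc\geq 0$ and mean convex boundary,
\begin{equation}\label{Xu}
\lambda_1(B_p(R))R^2-\frac{\pi^2}{16}\geq c(n)\Big(\frac{\W(B_p(R))}{R}\Big)^{\frac{4(2n+1)(8n+15)}{n+2}}.
\end{equation}
He left open the case of arbitrary balls in non-compact manifolds, and asked whether the sharp power is $2$. Our first theorem settles both problems.

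\begin{theorem}\label{thm ball}
There is $c(n)>0$ such that every geodesic ball in a complete non-compact manifold $M^n$ with $Rc\geq 0$ satisfies
\[
\lambda_1(B_p(R))R^2-\frac{\pi^2}{16}\geq c(n)\Big(\frac{\W(B_p(R))}{R}\Big)^2.
\]
The power $2$ cannot be lowered in any dimension.
\end{theorem}

The inequality is the case $D=2R$ of the next theorem, which is a Dirichlet counterpart of the Hang-Wang conjecture for arbitrary open sets. We write $d_H$ for the Hausdorff distance.

\begin{theorem}\label{thm domain}
Let $M^n$ be complete and non-compact with $Rc\geq 0$, and let $\Omega\subseteq M$ be a non-empty open set with $\diam(\Omega)\leq D$. Then there is a minimizing geodesic segment $\xi$ of length $D$ such that
\[
\frac14\W(\Omega)\leq d_H(\Omega,\xi)\leq C(n)\,D\,\Big(\lambda_1(\Omega)D^2-\frac{\pi^2}{4}\Big)^{\frac12}.
\]
\end{theorem}

In particular, both questions of \cite{WXZ} have positive answers.

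The mean convex balls of \eqref{Xu} behave differently. A geodesic ball with smooth boundary has inscribed radius exactly $R$ (Lemma \ref{lem polar}). So in that class the correct threshold is $\pi^2/4$, and we find the sharp power there too.

\begin{theorem}\label{thm MCB}
Let $B_p(R)$ be a geodesic ball in a complete manifold $M^n$, with $Rc\geq 0$ on $B_p(R)$. Assume that it is the interior of a smooth domain with non-empty mean convex boundary. Then
\[
\lambda_1(B_p(R))R^2-\frac{\pi^2}{4}\geq c(n)\,\frac{\W(B_p(R))}{R}.
\]
The power $1$ cannot be lowered in any dimension.
\end{theorem}

\begin{remark}
Since $\W(B_p(R))\leq 2R$, Theorem \ref{thm MCB} implies \eqref{Xu}. Non-compactness cannot be dropped in Theorem \ref{thm ball}, as large balls in spheres show \cite{WXZ}. We do not determine the best constant $c(n)$ in Theorem \ref{thm ball}, but we show that it tends to $0$ as $n\to\infty$.
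\end{remark}

We outline the proof of Theorem \ref{thm domain}. Let $D=1$, let $\epsilon$ be the spectral gap, and let $b$ be a Busemann function. Section \ref{sec gap} starts from the identity of \cite[Proposition 2.1]{Xu}, written for $b$, which is the function used in \cite{WXZ}. We combine it with Klartag's needle decomposition \cite{Klartag}; needles were used for stability problems in \cite{CMM,CMS}. It follows that most gradient lines of $b$ run inside $\Omega$ for a length $1-O(\epsilon)$. By the diameter bound, the geodesic from the bottom of one such line to the top of another is almost a gradient line.

The main tool is in Section \ref{sec heat}: the heat kernel is almost constant along a pair of almost gradient lines. In Section \ref{sec good} we deduce that typical curves which meet stay within distance $O(\sqrt\epsilon)$, with no loss in the power. Colding-Naber \cite{CN} and Deng \cite{Deng} controlled distances along gradient flows by averaged Hessian bounds. The idea of following a kernel instead of the distance comes from Bru\`e-Semola \cite{BS}, who used the Green function. Our estimate \eqref{commutator} is a pointwise relative of the commutator estimate of Ambrosio-Trevisan \cite{AT}.

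Section \ref{sec width} passes from typical curves to all points by a volume argument. Section \ref{sec MCB} treats mean convex balls, and Section \ref{sec sharp} gives the examples for sharpness.

\section{Spectral gap bounds the Laplacian of the height function}\label{sec gap}

The letters $C,c$ denote positive constants depending only on $n$. The measure $m$ is a constant multiple of the Riemannian volume, and integrals over subsets of $M$ are taken against $m$ unless another measure is shown. We put $V(x,r)=m(B_x(r))$ and $d_x=d(x,\cdot)$. We use the Bishop-Gromov inequality freely.

If $Rc\geq0$ on $B_z(2r)$ and $\Psi\geq0$, the segment inequality \cite[Theorem 2.11]{CC} gives
\begin{equation}\label{segment}
\int_{B_z(r)\times B_z(r)}\Big(\int_{\overline{xy}}\Psi\Big)\,dm(x)\,dm(y)\leq CrV(z,r)\int_{B_z(2r)}\Psi .
\end{equation}
Here $\overline{xy}$ is a minimizing geodesic; the proof uses the curvature only along these geodesics. With $\Psi=|\nabla f|^2$ and $\bar f$ the mean of $f$ on $B_z(r)$, we get
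\begin{equation}\label{poincare}
\int_{B_z(r)}(f-\bar f)^2\leq Cr^2\int_{B_z(2r)}|\nabla f|^2 .
\end{equation}

\subsection{The ratio of a test function to the model function}

The first lemma is a weighted Poincar\'e inequality of the type in \cite{BoS}.

\begin{lemma}\label{lem hardy}
Suppose $Rc\geq0$ on $B=B_q(1)$. If $f$ is Lipschitz and $\bar f$ is its mean on $B_q(\frac14)$, then $\int_B(f-\bar f)^2\leq C\int_B(1-d_q)^2|\nabla f|^2$.
\end{lemma}

\begin{proof}
If $w(0)=0$ and $a\leq1$, then $\int_0^aw^2=2\int_0^a(a-s)ww'$, so $\int_0^aw^2\leq4\int_0^a(1-s)^2w'^2$. Integrating in $a$ gives $\int_0^1w^2j\leq4\int_0^1(1-s)^2w'^2j$ for every bounded non-increasing $j\geq0$.

Let $J$ be the density of $m$ in polar coordinates at $q$, set to zero past the cut locus. On each radial geodesic take $j=J/s^{n-1}$ and $w=\chi(s)(f-\bar f)$, where $\chi$ increases linearly from $0$ to $1$ on $[\frac18,\frac14]$ and is constant on either side. Since $j$ and $J$ are comparable on $[\frac18,1]$,
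\[
\int_B(f-\bar f)^2\leq C\int_B(1-d_q)^2|\nabla f|^2+C\int_{B_q(1/4)}(f-\bar f)^2 .
\]
Now apply \eqref{poincare}.
\end{proof}

\begin{prop}\label{prop ratio}
Suppose $Rc\geq0$ on $B=B_q(1)$ and $m(B)=1$. Let $\Omega\subseteq\overline B$ be open, and let $b$ be a Lipschitz function on $\Omega$ with
\[
|\nabla b|=1\ \text{a.e.},\qquad \mu:=\Delta b\geq0,\qquad 0\leq b<1,\qquad b\leq d_q.
\]
Then $\lambda_1(\Omega)\geq\frac{\pi^2}4$. If $\lambda_1(\Omega)-\frac{\pi^2}4<\epsilon\leq c$, there is a Lipschitz function $0\leq f\leq1$ with compact support in $\Omega$ such that
\begin{equation}\label{key}
\int_B(1-f)^2+\int(1-b)^2|\nabla f|^2+\int b(1-b)f^2\,d\mu\leq C\epsilon .
\end{equation}
\end{prop}

\begin{proof}
For $u\in C_c^\infty(\Omega)$ put $\psi=\cos(\frac\pi2b)$ and $f_0=u/\psi$. We have $|\nabla u|^2=\psi^2|\nabla f_0|^2+\langle\nabla(f_0^2\psi),\nabla\psi\rangle$. Integration by parts gives
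\[
\int|\nabla u|^2-\frac{\pi^2}4\int u^2=\int\psi^2|\nabla f_0|^2+\frac\pi4\int\sin(\pi b)f_0^2\,d\mu .
\]
This proves the first claim. Now choose $u\neq0$ for which the left side is at most $\epsilon\int u^2$. On $\Omega$ we have $\psi\geq1-b\geq1-d_q$ and $\frac\pi4\sin(\pi b)\geq b(1-b)$. Lemma \ref{lem hardy} therefore gives
\[
\int_B(f_0-\bar f_0)^2\leq C\epsilon\int u^2\leq C\epsilon\int_Bf_0^2.
\]
For small $\epsilon$ this implies $\int_B f_0^2\leq4\bar f_0^{\,2}$. Scale $u$ so that $\bar f_0=1$. Then \eqref{key} holds for $f_0$, and hence for $f=\min\{|f_0|,1\}$.
\end{proof}

\subsection{The estimates of the Busemann function}

From here to the end of Section \ref{sec width}, $M$ and $\Omega$ are as in Theorem \ref{thm domain}, with $D=1$. Take a ray $\gamma$ and let
\[
b(x)=\lim_{T\to\infty}\big(T-d(x,\gamma(T))\big)+\mathrm{const},
\]
normalized by $\min_{\overline\Omega}b=0$. The function $b$ is $1$-Lipschitz, and every point is the origin of a ray on which $b$ grows at unit rate. Moreover $\mu=\Delta b$ is a non-negative Radon measure \cite{CG}. Testing it against a cut-off function gives
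\begin{equation}\label{mu growth}
\mu(B_x(r))\leq CV(x,r)/r\qquad\text{for all }x\in M,\ r>0 .
\end{equation}

Choose $q\in\overline\Omega$ with $b(q)=0$, put $B=B_q(1)$, and normalize $m(B)=1$. Then $\Omega\subseteq\overline B$ and $b\leq d_q$. Also $b<1$ on $\Omega$, since $b$ has no local maximum. So Proposition \ref{prop ratio} applies. We fix a small $\epsilon>\lambda_1(\Omega)-\frac{\pi^2}4$ and the corresponding function $f$.

\begin{lemma}\label{lem mu}
There is an open set $U$, containing $B_x(\frac18)$ for every $x\in\overline B$ with $b(x)\leq\frac18$, such that $\mu(U\cap\{b\geq s\})\leq C\epsilon/s$ for $0<s\leq1$.
\end{lemma}

\begin{proof}
Let $x\in\overline B$ and $b(x)\leq\frac18$. Then $b\leq\frac78$ on $B_x(\frac34)$, so $\int_{B_x(3/4)}|\nabla f|^2\leq C\epsilon$. Also $m(B_x(\frac38)\cap B)\geq c$ and $V(x,\frac38)\leq C$. Hence \eqref{poincare} and \eqref{key} give $\int_{B_x(3/8)}(1-f)^2\leq C\epsilon$.

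Let $\zeta$ be a cut-off function equal to $1$ on $B_x(\frac14)$ and vanishing outside $B_x(\frac38)$. Then
\[
\int\zeta(1-f)^2d\mu=-\int\big\langle\nabla\big(\zeta(1-f)^2\big),\nabla b\big\rangle\leq C\epsilon .
\]
Using $1\leq2f^2+2(1-f)^2$ and \eqref{key}, we get $\mu(B_x(\frac14)\cap\{b\geq s\})\leq C\epsilon/s$. Let $U$ be the union of the balls $B_x(\frac14)$ over a maximal $\frac18$-separated set of such points $x$. This set has at most $C$ elements.
\end{proof}

We apply the needle decomposition \cite[Theorem 1.4]{Klartag} to $b$. Every point lies on a transport ray of $b$ which is unbounded above, and the endpoints of such rays form a null set \cite[Section 3]{Klartag}. So there are a measure space $(Q,\nu)$, disjoint unit speed minimizing geodesics $\xi_\alpha:(s_\alpha,\infty)\to M$ with $s_\alpha\geq-\infty$ and $b(\xi_\alpha(s))=s$, and smooth functions $h_\alpha>0$ with $h_\alpha^{1/(n-1)}$ concave, such that
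\[
\int\Psi\,dm=\int_Q\int_{s_\alpha}^\infty\Psi(\xi_\alpha(s))h_\alpha(s)\,ds\,d\nu(\alpha)\qquad\text{for all }\Psi\geq0 .
\]
A positive concave function on $(s_\alpha,\infty)$ is non-decreasing, so $h_\alpha$ is non-decreasing. For $s\leq s_\alpha$ set $h_\alpha(s)=0$ and $\xi_\alpha(s)=\xi_\alpha(s_\alpha+)$. Since $\nabla b=\xi_\alpha'$ along the needles, integration by parts gives $\int\varphi\,d\mu=\int_Q\int\varphi\circ\xi_\alpha\,dh_\alpha\,d\nu$ for compactly supported Lipschitz $\varphi$. Define
\[
f_\alpha=f\circ\xi_\alpha,\qquad F_\alpha=f_\alpha^2h_\alpha,\qquad a_\alpha=F_\alpha(\tfrac12),
\]
\[
e_\alpha=\int(1-s)^2f_\alpha'^2h_\alpha\,ds+\int s(1-s)f_\alpha^2\,dh_\alpha .
\]
By \eqref{key}, $\int_Qe_\alpha\,d\nu\leq C\epsilon$.

\begin{lemma}\label{lem needle}
For $0<\theta\leq\frac12$ we have
\begin{align}
F_\alpha(s)&\leq2a_\alpha+8e_\alpha/\theta&&\text{for }s\leq1-\theta,\label{F upper}\\
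F_\alpha(s)&\geq a_\alpha/2-8e_\alpha/\theta&&\text{for }\theta\leq s\leq1-\theta.\label{F lower}
\end{align}
Moreover $c\leq\int_Qa_\alpha\,d\nu\leq C$.
\end{lemma}

\begin{proof}
Let $S=\sup_{s\leq1-\theta}F_\alpha(s)$. We have $dF_\alpha=2f_\alpha f_\alpha'h_\alpha\,ds+f_\alpha^2\,dh_\alpha$, and
\[
\int_{-\infty}^{1-\theta}2|f_\alpha f_\alpha'|h_\alpha\,ds\leq2\sqrt{Se_\alpha/\theta},\qquad\int_{[\theta,1-\theta]}f_\alpha^2\,dh_\alpha\leq2e_\alpha/\theta .
\]
Compare $F_\alpha(s)$ with $F_\alpha(\frac12)$. For an upper bound at $s<\frac12$ the term $dh_\alpha\geq0$ can be dropped. Thus
\[
S\leq a_\alpha+2\sqrt{Se_\alpha/\theta}+2e_\alpha/\theta\leq a_\alpha+S/2+4e_\alpha/\theta,
\]
which is \eqref{F upper}. On $[\theta,1-\theta]$ the same comparison gives $F_\alpha\geq a_\alpha-S/4-6e_\alpha/\theta$, and \eqref{F lower} follows.

The set $B\cap\{\frac14\leq b\leq\frac34\}$ contains a ball of radius $\frac14$ centered on the ray from $q$. So \eqref{key} gives $c\leq\int_{\{1/4\leq b\leq3/4\}}f^2\leq1$. The last claim follows by integrating \eqref{F upper} and \eqref{F lower} with $\theta=\frac14$.
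\end{proof}

\section{Distance estimate by the heat kernel}\label{sec heat}

Let $H_t$ be the heat kernel of $M$ with respect to $m$, and let $P_t=e^{t\Delta}$. With $d=d(x,y)$, the Gaussian estimates \cite{LY86,JLZ} are
\begin{equation}\label{gauss}
H_t(x,y)\geq\frac{c\,e^{-Cd^2/t}}{V(x,\sqrt t)},\qquad\big(H_t+\sqrt t\,|\nabla_yH_t|+t|\partial_tH_t|\big)(x,y)\leq\frac{C\,e^{-cd^2/t}}{V(x,\sqrt t)} .
\end{equation}
We also use the Bakry-Ledoux inequality \cite{BL,Wang}
\begin{equation}\label{BL}
|\nabla P_t\varphi|^2+\frac{2t}n(\Delta P_t\varphi)^2\leq P_t|\nabla\varphi|^2 .
\end{equation}
By \eqref{gauss} and a cut-off argument, \eqref{BL} holds for every Lipschitz $\varphi$. Together with \eqref{mu growth}, the same argument justifies the integrations by parts below. In particular,
\begin{equation}\label{Ptb}
\Delta P_tb=P_t\mu,\qquad P_tb-b=\int_0^tP_{t'}\mu\,dt'\geq0 .
\end{equation}

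For a tangent vector $X$ with $|X|\leq1$, define its defect by
\[
\delta_t(X)=1-\langle X,\nabla P_tb\rangle .
\]
It is non-negative, because $|\nabla P_tb|\leq1$.

\begin{lemma}\label{lem kernel}
If $X\in T_xM$ and $Y\in T_yM$ have length at most $1$, then
\[
\big|\langle\nabla_xH_{2t}(x,y),X\rangle+\langle\nabla_yH_{2t}(x,y),Y\rangle\big|\leq\frac C{\sqrt t}\Big(\frac{\sqrt{\delta_t(X)}}{V(y,\sqrt t)}+\frac{\sqrt{\delta_t(Y)}}{V(x,\sqrt t)}\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Let $\phi$ be Lipschitz and $\kappa\in\mathbb R$. Apply \eqref{BL} to $b+\kappa\phi$, and use $|Z|^2\geq2\langle Z,X\rangle-1$ for $Z=\nabla P_t(b+\kappa\phi)(x)$. We get
\[
2\kappa\Big(\langle\nabla P_t\phi,X\rangle-P_t\langle\nabla\phi,\nabla b\rangle(x)\Big)\leq2\delta_t(X)+\kappa^2\|\nabla\phi\|_\infty^2 .
\]
Optimizing in $\kappa$ yields
\begin{equation}\label{commutator}
\big|\langle\nabla P_t\phi,X\rangle-P_t\langle\nabla\phi,\nabla b\rangle(x)\big|\leq\|\nabla\phi\|_\infty\sqrt{2\delta_t(X)} .
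\end{equation}
Applying \eqref{BL} to $b$ itself gives
\begin{equation}\label{Ptmu}
\frac{2t}n\big(P_t\mu(x)\big)^2\leq1-|\nabla P_tb|^2(x)\leq2\delta_t(X).
\end{equation}

\textbf{Step (2)}. Put $\phi_x=H_t(x,\cdot)$, so that $H_{2t}(\cdot,y)=P_t\phi_y$. Use \eqref{commutator} at $x$ with $\phi=\phi_y$, and at $y$ with $\phi=\phi_x$. By \eqref{gauss}, up to an error of the asserted size, the sum in the statement equals
\[
\int\phi_x\langle\nabla\phi_y,\nabla b\rangle+\int\phi_y\langle\nabla\phi_x,\nabla b\rangle=-\int\phi_x\phi_y\,d\mu .
\]
Finally $0\leq\int\phi_x\phi_y\,d\mu\leq\|\phi_y\|_\infty P_t\mu(x)$, which is of the asserted size by \eqref{Ptmu}.
\end{proof}

For a $1$-Lipschitz curve $\sigma$ and a compact interval $I$, set
\[
\mathcal D_t(\sigma;I)=\frac1{\sqrt t}\int_I\sqrt{\delta_t(\sigma'(s))}\,ds .
\]

\begin{prop}\label{prop parallel}
There is $\eta=\eta(n)\in(0,1]$ with the following property. Let $\sigma,\tilde\sigma$ be $1$-Lipschitz curves with $\mathcal D_t(\sigma;I)\leq\eta$ and $\mathcal D_t(\tilde\sigma;I)\leq\eta$, and let $s_0\in I$. Then for all $s\in I$:
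\begin{enumerate}
\item[(a)] $c\leq V(\sigma(s),\sqrt t)/V(\sigma(s_0),\sqrt t)\leq C$;
\item[(b)] if $d(\sigma(s_0),\tilde\sigma(s_0))\leq\sqrt t$, then $d(\sigma(s),\tilde\sigma(s))\leq C\sqrt t$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{gauss}, $H_{2t}(x,x)$ is comparable to $1/V(x,\sqrt t)$. So Lemma \ref{lem kernel} with $x=y$ gives
\[
\Big|\frac d{ds}\log H_{2t}(\sigma(s),\sigma(s))\Big|\leq C\sqrt{\delta_t(\sigma'(s))/t}.
\]
This proves (a), with constants independent of $\eta\leq1$.

In case (b), the volumes $V(\sigma(s),\sqrt t)$ and $V(\tilde\sigma(s),\sqrt t)$ are then all comparable to $v=V(\sigma(s_0),\sqrt t)$. The function $H_{2t}(\sigma(s),\tilde\sigma(s))$ is at least $c/v$ at $s_0$. By Lemma \ref{lem kernel} it varies by at most $C\eta/v$ on $I$. For small $\eta$ it therefore stays above $c/(2v)$, and the upper bound in \eqref{gauss} gives (b).
\end{proof}

\section{The existence of `good' curves}\label{sec good}

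Let $K\geq1$ be a large number, to be fixed in Section \ref{sec width} in terms of $n$. The constants $C,c$ never depend on $K$. Put
\[
\theta=K\epsilon,\qquad\tau=K\sqrt\epsilon,\qquad\text{so that }\theta=\tau^2/K .
\]
Once $K$ is fixed, we take $\epsilon$ so small that $\tau$ is below finitely many thresholds depending on $n$. In particular $\theta\leq\tau/16$.

\subsection{Two families of almost gradient lines}

Let $L=\{\alpha\in Q:e_\alpha<\theta a_\alpha/32\}$. Then
\begin{equation}\label{L}
\int_{Q\setminus L}a_\alpha\,d\nu\leq C/K,\qquad c\leq\int_La_\alpha\,d\nu\leq C .
\end{equation}
For $\alpha\in L$, \eqref{F lower} gives $F_\alpha\geq a_\alpha/4>0$ on $[\theta,1-\theta]$. Since $f\leq1$ and $h_\alpha$ is monotone,
\begin{equation}\label{long}
s_\alpha<\theta,\qquad\xi_\alpha([\theta,1-\theta])\subseteq\Omega,\qquad h_\alpha\geq a_\alpha/4\ \text{ on }[\theta,\infty).
\end{equation}
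Give $L$ the probability measure proportional to $a_\alpha\,d\nu$. We consider two random curves $[0,1]\to M$.

\begin{enumerate}
\item[(I)] $\sigma_\alpha(s)=\xi_\alpha(\max\{s,\theta\})$, for a random $\alpha\in L$.
\item[(II)] The constant speed minimizing geodesic $\sigma_{xz}$ from $x=\xi_\alpha(s_1)$ to $z=\xi_\beta(1-s_2)$. Here $\alpha,\beta\in L$ and $s_1,s_2$ are independent, and $s_1,s_2$ are uniform in $[\theta,2\theta]$.
\end{enumerate}

\begin{lemma}\label{lem families}
In both families, $\sigma$ is $1$-Lipschitz, $\sigma(0)\in\Omega$, and $|b(\sigma(s))-s|\leq2\theta$. Moreover
\begin{equation}\label{density}
\mathbb E\int_\theta^1\Psi(\sigma(s))\,ds\leq C\int\Psi\,dm\qquad\text{for all }\Psi\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
For (I) everything follows from \eqref{L} and \eqref{long}.

In (II) we have $x,z\in\Omega$, so the speed is $d(x,z)\leq1$. Hence $b(z)-(1-s)\leq b(\sigma(s))\leq b(x)+s$, which gives the bound on $b$. By \eqref{L} and \eqref{long}, the laws of $x$ and $z$ are at most $Cm/\theta$. In particular $\sigma_{xz}$ is almost surely unique.

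For fixed $x$ and $s\geq\frac12$, the map $z\mapsto\sigma_{xz}(s)$ is injective off the cut locus of $x$, with Jacobian at least $s^n\geq2^{-n}$. For $s\leq\frac12$ exchange the roles of $x$ and $z$. So the law of $\sigma(s)$ is at most $Cm/\theta$, and it is carried by $\{|b-s|\leq2\theta\}$. Integrating in $s$ gives \eqref{density}.
\end{proof}

\subsection{Most curves are good}

Given $K_0\geq1$, call a $1$-Lipschitz curve $\sigma:[0,1]\to M$ \emph{good} if
\[
\mathcal D_{\ell^2}(\sigma;[K_0\ell,1])\leq\eta\qquad\text{for every }\ell\in\{\tau,2\tau,4\tau,\dots\}\text{ with }K_0\ell\leq\tfrac1{16}.
\]

\begin{prop}\label{prop good}
There is $K_0=K_0(n)$ such that, in each family, a curve fails to be good with probability at most $C/\sqrt K$.
\end{prop}

\begin{proof}
The constants in Steps (1) and (2) do not depend on $K_0$. Fix $\ell$, and put $t=\ell^2$, $\varrho=K_0\ell$ and $E=P_tb-b\geq0$.

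\textbf{Step (1)}. By Lemma \ref{lem families},
\[
\int_s^1\delta_t(\sigma')=1-s-P_tb(\sigma(1))+P_tb(\sigma(s))\leq4\theta+E(\sigma(s)).
\]
Cut $[\varrho,1]$ at the points $\varrho_j=2^j\varrho\leq\frac1{16}$. The piece $I_j$ starting at $\varrho_j$ has length at most $32\varrho_j$. So for every $s\in[\varrho_j/2,\varrho_j]$,
\[
\int_{I_j}\sqrt{\delta_t(\sigma')}\leq\sqrt{32\varrho_j\big(4\theta+E(\sigma(s))\big)} .
\]
Averaging over $s$ and summing over $j$, we obtain
\begin{equation}\label{D bound}
\mathcal D_t(\sigma;[\varrho,1])\leq\frac C\ell\int_{\varrho/2}^{1/16}\sqrt{\frac{\theta+E(\sigma(s))}s}\,ds .
\end{equation}

\textbf{Step (2)}. Let $\mu_2$ be the restriction of $\mu$ to $U\cap\{b\geq\varrho/8\}$, and let $\mu_1=\mu-\mu_2$. By \eqref{Ptb}, $E=E_1+E_2$ with $E_i=\int_0^tP_{t'}\mu_i\,dt'$.

Let $y=\sigma(s)$ with $\varrho/2\leq s\leq\frac1{16}$. The ball $B_y(s/2)$ lies in $B_{\sigma(0)}(\frac18)\subseteq U$, and on it $b\geq s/2-2\theta\geq\varrho/8$. So $\mu_1$ vanishes on this ball. Summing over dyadic annuli and using \eqref{mu growth} and \eqref{gauss},
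\[
P_{t'}\mu_1(y)\leq\frac Cs\sum_{k\geq0}\Big(1+\frac{2^ks}{\sqrt{t'}}\Big)^ne^{-c4^ks^2/t'}\leq\frac{Ct'}{s^3}.
\]
Hence $E_1(y)\leq C\ell^4/s^3$, and $E_1$ contributes at most $C\ell/\varrho=C/K_0$ to \eqref{D bound}.

By Lemma \ref{lem mu}, $\int E_2\,dm=t\mu_2(M)\leq C\ell^2\epsilon/\varrho$. Use $1/s\leq2/\varrho$, the Cauchy-Schwarz inequality and \eqref{density}. We find that the expected contribution of $E_2$ to \eqref{D bound} is at most $C\sqrt\epsilon/\varrho\leq C\sqrt\theta/\ell$. The term $\theta$ contributes at most $C\sqrt\theta/\ell$. Thus
\[
\mathcal D_t(\sigma;[\varrho,1])\leq\frac C{K_0}+Z_\ell,\qquad Z_\ell\geq0,\qquad\mathbb EZ_\ell\leq\frac{C\sqrt\theta}\ell .
\]

\textbf{Step (3)}. Choose $K_0$ with $C/K_0\leq\eta/2$. Since $\sum_\ell\mathbb EZ_\ell\leq C\sqrt\theta/\tau=C/\sqrt K$, Markov's inequality finishes the proof.
\end{proof}

\begin{cor}\label{cor good}
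Let $\sigma,\tilde\sigma$ be good. Then for all $s\in[0,1]$:
\begin{enumerate}
\item[(a)] $V(\sigma(s),\tau)\geq cV(\sigma(0),\tau)$;
\item[(b)] if $\ell\geq\tau$ and $d(\sigma(s_0),\tilde\sigma(s_0))\leq\ell$ for some $s_0\in[2K_0\ell,1]$, then $d(\sigma(s),\tilde\sigma(s))\leq C\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), use Proposition \ref{prop parallel} on $[K_0\tau,1]$ and volume doubling on $[0,K_0\tau]$. Part (b) is trivial if $2K_0\ell>\frac1{16}$. Otherwise choose $\ell'=2^j\tau\in[\ell,2\ell)$. Use Proposition \ref{prop parallel} on $[K_0\ell',1]$ and the speed bound on $[0,K_0\ell']$.
\end{proof}

\section{The width estimate of bounded open sets}\label{sec width}

\begin{proof}[Proof of Theorem \ref{thm domain}]
By scaling, $D=1$, and we keep the notation above.

\textbf{Step (1)}. \emph{Most needles start close to each other.} Let $X$ be the set of points $x$ for which $\sigma_{xz}$ is good with probability greater than $\frac12$ in $z$. By Proposition \ref{prop good}, $\mathbb P(x\notin X)\leq C/\sqrt K$. For $x,x'\in X$ there is $z$ such that $\sigma_{xz}$ and $\sigma_{x'z}$ are both good. These curves agree at $s=1$, so Corollary \ref{cor good}(b) gives $d(x,x')\leq C\tau$.

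Let $G$ be the set of $\alpha\in L$ such that $\sigma_\alpha$ is good and $\xi_\alpha(s)\in X$ for a set of $s\in[\theta,2\theta]$ of positive measure. Then
\begin{equation}\label{G}
\int_{Q\setminus G}a_\alpha\,d\nu\leq\frac C{\sqrt K},\qquad d(\sigma_\alpha(0),\sigma_\beta(0))\leq C\tau\quad\text{for }\alpha,\beta\in G .
\end{equation}
For $\alpha\in G$, the ball $B_{\sigma_\alpha(0)}(C\tau)$ contains $\xi_\beta([\theta,\tau])$ for all $\beta\in G$. By \eqref{long} its volume is at least $c\tau$, if $K$ is large. Volume doubling and Corollary \ref{cor good}(a) now give
\begin{equation}\label{fat}
V(\sigma_\alpha(s),\tau)\geq c\tau\qquad\text{for }\alpha\in G,\ s\in[0,1].
\end{equation}

The points $\sigma_\alpha(2K_0\tau)$, $\alpha\in G$, form a set of diameter at most $C\tau$. A maximal $\tau$-separated subset has $N\leq C$ elements. Let $\sigma_1,\dots,\sigma_N$ be the corresponding curves, $\xi_1,\dots,\xi_N$ their needles, and $\Gamma=\bigcup_i\sigma_i([0,1])$. By Corollary \ref{cor good}(b), every $\sigma_\alpha$ with $\alpha\in G$ stays within $C_1\tau$ of $\Gamma$, where $C_1=C_1(n)$.

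\textbf{Step (2)}. \emph{Every point of $\overline B$ is close to $\Gamma$.} The connected set $B'=B_q(1-2\tau)$ contains a point within $3\tau$ of $\sigma_1(0)\in\overline B$. Suppose that some point of $B'$ has distance at least $(C_1+4)\tau$ from $\Gamma$. Then there is $y\in B'$ at exactly this distance. By \eqref{fat} and volume doubling, $V(y,\tau)\geq c\tau$.

On the other hand, $B_y(\tau)\subseteq B\cap\{b<1-\tau\}$, and this ball misses $\xi_\alpha([0,1])$ for every $\alpha\in G$. Recall that $f=0$ on $\{b<0\}$. Each needle meets the ball in a set of length at most $2\tau$. Using \eqref{F upper} with $\tau$ in place of $\theta$, together with \eqref{key} and \eqref{G}, we get
\begin{align*}
V(y,\tau)&\leq2\int_{B_y(\tau)}f^2+2\int_B(1-f)^2\\
&\leq4\tau\int_{Q\setminus G}\Big(2a_\alpha+\frac{8e_\alpha}\tau\Big)d\nu+C\epsilon\leq\frac{C\tau}{\sqrt K}.
\end{align*}
We now fix $K=K(n)$ so large that this is a contradiction.

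Hence, with $C_2=C_1+7$, every $y\in\overline B$ has a \emph{label} $(i,s)$ such that $d(y,\sigma_i(s))\leq C_2\tau$. Any label satisfies $|s-b(y)|\leq(C_2+1)\tau$. Taking $y=q$ and using \eqref{G}, we find $C_3=C_3(n)$ with
\begin{equation}\label{from q}
d(q,\sigma_i(s))\leq s+C_3\tau\qquad\text{for all }i\text{ and }s .
\end{equation}

\textbf{Step (3)}. \emph{The curves $\sigma_i$ are close to each other.} If $y,y'$ have labels $(j,s),(j',s')$, then $|s-s'|\leq d(\sigma_j(s),\sigma_{j'}(s'))+2\theta$. Therefore
\begin{equation}\label{link}
d(\sigma_j(s),\sigma_{j'}(s))\leq2d(y,y')+(4C_2+1)\tau .
\end{equation}
Put $A=2K_0(4C_2+3)+C_2+1$ and $s_*=\frac12+A\tau$. Fix $i,k$, and let $\omega$ be a minimizing geodesic from $\sigma_i(s_*)$ to $\sigma_k(s_*)$. Both endpoints lie in $\Omega$, so $\omega$ has length at most $1$. Hence $b\geq A\tau$ on $\omega$.

If $\omega$ leaves $B$, consider its first and last points on $\partial B$. By \eqref{from q}, each has distance at least $\frac12-(A+C_3)\tau$ from the corresponding endpoint. So they are at most $2(A+C_3)\tau$ apart. Again by \eqref{from q}, their labels have $s\geq\frac12$.

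Thus we can join the endpoints of $\omega$ by a finite sequence of labelled points of $\omega\cap\overline B$, starting with label $(i,s_*)$ and ending with $(k,s_*)$. The steps have length at most $\tau$, except possibly for one step between the two boundary points.

For a short step, \eqref{link} is at most $\ell=(4C_2+3)\tau$, and $s\geq(A-C_2-1)\tau=2K_0\ell$. For the exceptional step, \eqref{link} is at most $C\tau$, and $s\geq\frac12$. In both cases Corollary \ref{cor good}(b) shows that the two curves stay within $C\tau$ of each other on $[0,1]$. After deleting loops, the chain of indices from $i$ to $k$ has at most $N$ terms. So $d(\sigma_i(s),\sigma_k(s))\leq C\tau$ for all $s$.

\textbf{Step (4)}. Let $\xi=\xi_1([\theta,1+\theta])$, a minimizing segment of length $1$. By Steps (2) and (3), $\Omega$ lies within $C\tau$ of $\xi$. By \eqref{long}, $\xi$ lies within $2\theta$ of $\Omega$. Since $K$ depends only on $n$, we have $d_H(\Omega,\xi)\leq C(n)\sqrt\epsilon$.

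This holds when $\epsilon\leq\epsilon_0(n)$. For larger $\epsilon$ it holds for the initial unit segment of any ray from $\Omega$. Letting $\epsilon$ decrease to $\lambda_1(\Omega)-\frac{\pi^2}4$ and taking a limit of the segments gives the second inequality of the theorem.

Finally, let $o$ be an endpoint of $\xi$. If $x,y\in\Omega$ and $d_o(x)=d_o(y)$, their nearest points on $\xi$ are at most $2d_H(\Omega,\xi)$ apart. So $d(x,y)\leq4d_H(\Omega,\xi)$, which gives the first inequality.
\end{proof}

\section{The width estimate of mean convex balls}\label{sec MCB}

In this section $B=B_p(1)$ is as in Theorem \ref{thm MCB}, with $m(B)=1$ and $r=d_p$.

\begin{lemma}\label{lem polar}
We have $d(\cdot,\partial B)=1-r$ on $B$, and $\exp_p$ is a diffeomorphism from the open unit ball onto $B$. Moreover $0\leq\Delta r\leq(n-1)/r$ on $B\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $x\in B$, and let $z$ be a nearest point of $\partial B$. Every point of $\partial B$ is a nearest boundary point to $p$. So the minimizing geodesics from $z$ to $x$ and from $z$ to $p$ both follow the inward normal geodesic at $z$.

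If $d(x,z)>1$, then $p$ is an interior point of a shortest geodesic to $\partial B$. It then has only one nearest boundary point, which is absurd. So $x$ lies on a minimizing geodesic from $p$ to $z$, and it is not a cut point of $p$. This proves the first two claims.

The Riccati inequality $\partial_r\Delta r\leq-|\nabla^2r|^2$ shows that $\Delta r$ is non-increasing along radial geodesics. Its boundary value is the mean curvature, so $\Delta r\geq0$. The upper bound is the Laplacian comparison.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm MCB}]
By scaling, $R=1$. Proposition \ref{prop ratio} applies with $\Omega=B$ and $b=r$. Let $\epsilon>\lambda_1(B)-\frac{\pi^2}4$; since $\W(B)\leq2$, we may assume that $\epsilon$ is small. In this proof $\tau=K\epsilon\leq\frac1{100}$, where $K$ is large and is fixed in Step (2).

\textbf{Step (1)}. Write $dm=J\,dr\,d\vartheta$ in polar coordinates, so that $\partial_rJ=J\Delta r\geq0$. From \eqref{key}, $r\Delta r\leq n-1$ and $1\leq2f^2+2(1-f)^2$, we get $\int_{\{r\leq1/2\}}r\Delta r\leq C\epsilon$. The functions $\Delta r$ and $J/r^{n-1}$ are non-increasing, so $\partial_rJ(s)\leq2^{n-1}\partial_rJ(s/2)$. Hence
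\[
\int_Br\Delta r\leq C\epsilon .
\]

The area $\mathcal A(s)=\int J(s,\vartheta)\,d\vartheta$ is non-decreasing, with $\int_0^1\mathcal A=1$ and $\int_0^1s\mathcal A'\leq C\epsilon$. Thus $0\leq\mathcal A(1)-1\leq C\epsilon$ and $\mathcal A(1)-\mathcal A(s)\leq C\epsilon/s$. So
\begin{equation}\label{area}
\mathcal A\leq2,\qquad|\mathcal A(s)-1|\leq C/K\quad\text{for }s\geq\tau .
\end{equation}
Multiply the Riccati inequality by $r^2J$ and integrate by parts. The boundary term has a favourable sign, and we get
\[
\int_Br^2|\nabla^2r|^2\leq\int_B(2r+r^2\Delta r)\Delta r\leq(n+1)\int_B r\Delta r\leq C\epsilon.
\]
Since $\int_{\{\tau<r<1\}}r^{-2}\leq2/\tau$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{hess}
\int_{\{\tau<r<1\}}|\nabla^2r|\leq C/\sqrt K .
\end{equation}

\textbf{Step (2)}. Let $T=\{9\tau<r<11\tau\}$. For $y\in T$ we have $B_y(20\tau)\supseteq B_p(9\tau)$. So \eqref{area} gives $V(y,\tau/10)\geq c_1\tau$, with $c_1=c_1(n)$. We claim that
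\begin{equation}\label{fat2}
V(x,\tau)>c_1\tau/3\qquad\text{whenever }10\tau\leq r(x)\leq1-10\tau .
\end{equation}
This region is connected, and \eqref{fat2} holds where $r=10\tau$. So if the claim fails, there is $x$ in the region with $V(x,\tau)=c_1\tau/3$. Then $V(x,\tau/10)\geq c\tau$.

Let $\Phi_s$ be the outward radial flow; it does not decrease volume. Put $s_0=r(x)-10\tau$ and $T_x=\Phi_{s_0}^{-1}(B_x(\tau/10))\subseteq T$. By \eqref{area},
\[
V(x,\tau/10)-m(T_x)\leq m(\Phi_{s_0}T)-m(T)\leq C\tau/K .
\]
So $m(T_x)\geq c\tau$ for large $K$.

Consider pairs $(y,z)$ with $y\in T_x$ and $d(y,z)<\tau/10$. Call a pair \emph{broken} if $d(\Phi_sy,\Phi_sz)$ reaches $\tau/2$ for some $s\in[0,s_0]$. Put $\mathcal F(y,z)=\int_{\overline{yz}}|\nabla^2r|$ if $d(y,z)<\tau/2$, and $\mathcal F(y,z)=0$ otherwise. By the first variation formula, a broken pair satisfies
\[
\int_0^{s_0}\mathcal F(\Phi_sy,\Phi_sz)\,ds\geq\frac25\tau .
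\]
Cover $\Phi_sT$ by balls $B_{y_i}(\tau/2)$ whose centers lie in $\Phi_sT$ and are $\tau/2$-separated. The balls $B_{y_i}(2\tau)$ have bounded overlap, and $V(y_i,\tau)\leq4\tau$. So \eqref{segment} gives
\[
\int_{\Phi_sT\times M}\mathcal F\,dm\,dm\leq C\tau^2\int_{\{|r-10\tau-s|<3\tau\}}|\nabla^2r| .
\]
Integrate over $s\in[0,s_0]$, and use \eqref{hess} and the volume monotonicity of $\Phi_s$. It follows that the broken pairs have measure at most $C\tau^2/\sqrt K$.

Fix $K=K(n)$ so that this is less than $m(T_x)c_1\tau/2$. Then some $y\in T_x$ has a set of unbroken partners $z$ of volume at least $c_1\tau/2$. The map $\Phi_{s_0}$ sends this set into $B_x(\tau)$. Hence $V(x,\tau)\geq c_1\tau/2$, a contradiction. This proves \eqref{fat2}.

\textbf{Step (3)}. Let $10\tau\leq s\leq1-10\tau$. By \eqref{area} and \eqref{fat2}, a $2\tau$-separated subset of $\{r=s\}$ has at most $12/c_1$ points. This level set is connected, so its diameter is at most $C\tau$. Every other level set of $r$ in $B$ lies within $10\tau$ of one of these. Therefore $\W(B)\leq C(n)\epsilon$, and we let $\epsilon$ decrease to $\lambda_1(B)-\frac{\pi^2}4$.
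\end{proof}

\section{The sharpness of the powers}\label{sec sharp}

We bound the width from below by the fact that a continuous function on a circle takes equal values at some pair of antipodal points.

\subsection{The power $2$}\label{sub two}

Let $S$ be the round $(n-1)$-sphere of intrinsic diameter $w\leq\frac12$. Let $N_w^n$ be the quotient of $S\times\mathbb R$ by $(y,s)\mapsto(-y,-s)$. It is complete and non-compact, with $Rc\geq0$.

Put $a=\sqrt{1-w^2}$ and $p=[y_0,a]$. Then $B_p(1)$ contains $\{|s|<2a\}$. The test function $\cos(\frac{\pi s}{4a})$ on this set gives
\[
\lambda_1(B_p(1))-\frac{\pi^2}{16}\leq\frac{\pi^2}{16}\cdot\frac{w^2}{1-w^2}\leq w^2 .
\]
Antipodal points of a great circle in $S\times\{a\}$ have distance $\min\{w,2a\}=w$. So $\W(B_p(1))\geq w$. Letting $w\to0$ shows that the power in Theorem \ref{thm ball} cannot be lowered. The same example shows that the power $\frac12$ in Theorem \ref{thm domain} is sharp.

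\subsection{The power $1$}

Fix a smooth concave function $\varphi$ with $\varphi(s)=s$ near $0$ and $\varphi$ constant on $[1,\infty)$. For small $w$, the metric $dr^2+w^2\varphi(r/w)^2g_{\mathbb S^{n-1}}$ on $\mathbb R^n$ has $Rc\geq0$. The unit ball $B$ at the origin has totally geodesic boundary.

The test function $\cos\big(\frac\pi2\frac{(r-w)_+}{1-w}\big)$ gives $\lambda_1(B)\leq\frac{\pi^2}{4(1-w)^2}$. A great circle in $\{r=\frac12\}$ gives $\W(B)\geq\pi\varphi(1)w$. So the power in Theorem \ref{thm MCB} cannot be lowered.

\subsection{The dependence on the dimension}

Let $n\geq4$, and let $Y_w$ be the ellipsoid $\{y^2+|z|^2/w^2=1\}\subseteq\mathbb R\times\mathbb R^{n-2}$. Put $M=Y_w\times N_w^2$, with $N_w^2$ as in Section \ref{sub two}. Fix $a\in(0,\frac12)$, and choose $p$ with $y=0$ and $|s|=1-a^2$.

For small $w$, the ball $B_p(1)$ contains $\{|y|\leq a,\ |s|\leq2-2a^2\}$. It also contains an isometrically embedded flat disc of radius $\frac12$, lying in the product of a meridian and an $s$-line. So $\W(B_p(1))\geq1$.

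Use the test function $\chi(y)\cos\big(\frac{\pi s}{4(1-a^2)}\big)$, where $\chi=1$ for $|y|\leq a/2$ and $\chi=0$ for $|y|\geq a$. As $w\to0$, the distribution of $y$ on $Y_w$ tends to a multiple of $(1-y^2)^{(n-3)/2}dy$, which concentrates at $0$ as $n\to\infty$. Letting $w\to0$ and then $n\to\infty$, the Rayleigh quotient tends to $\frac{\pi^2}{16(1-a^2)^2}$. Since $a$ is arbitrary, the best constant $c(n)$ in Theorem \ref{thm ball} tends to $0$.

\end{document}
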